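# Exact Bahadur–Kiefer asymptotics and sharp bandwidth thresholds for quantile curves of nonstationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Wu (2009) linearized the local linear quantile estimator of a locally stationary time series and bounded the uniform error. We find the exact order of this error, $(\log(1/b)/nb)^{3/4}$, and its limiting constant. If the tail sums of the dependence coefficients are $O(m^{-a})$, this law holds throughout the model class exactly when $(nb\log^3 n)^{1+a}/n\to\infty$, subject to a bias condition. Similarly, the Gumbel law behind simultaneous confidence bands holds exactly when $(nb\log n)^{1+a}/n\to\infty$. We also sharpen the Zhou–Wu bound under weaker hypotheses than theirs.

## 1. Setting and previous results

Let $\varepsilon_i$ be i.i.d., $\Upsilon_i=(\dots,\varepsilon_{i-1},\varepsilon_i)$, $t_i=i/n$ and $X_i=G(t_i,\Upsilon_i)$. Fix $\alpha\in(0,1)$. Let $Q(t)$ and $f(t,\cdot)$ be the $\alpha$-quantile and the density of $G(t,\Upsilon_0)$. Put
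$$f(t)=f(t,Q(t)),\quad \xi_i(t)=\alpha-1\{G(t,\Upsilon_i)\le Q(t)\},\quad \sigma^2(t)=\sum_{k\in\mathbb Z}\operatorname{Cov}(\xi_0(t),\xi_k(t)).$$

The kernel $K$ is a symmetric density that is $C^1$ on $[-1,1]$ and zero outside. For a bandwidth $b=b_n$ write
$$N=nb,\qquad \lambda=\log n,\qquad L=\log(1/b).$$
Let $z(u)=(1,u)^\top$, $\mathbf k(u)=K(u)z(u)$, $u_i(t)=(t_i-t)/b$ and $\mathbf k_i(t)=\mathbf k(u_i(t))$. Set
$$\mu=\int Kzz^\top=\operatorname{diag}(1,\mu_2),\qquad \nu=\int K^2zz^\top=\operatorname{diag}(\phi,\nu_2).$$

The estimator $(\hat Q(t),\hat Q'(t))$ is any minimizer of $\sum_iK(u_i(t))\rho_\alpha(X_i-\beta_0-\beta_1(t_i-t))$, where $\rho_\alpha(x)=x(\alpha-1\{x\le0\})$. Define
$$\hat\theta(t)=\big(\hat Q(t)-Q(t),\ b(\hat Q'(t)-Q'(t))\big)^\top,$$
$$\ell_{t,\theta}(s)=Q(t)+Q'(t)(s-t)+\theta^\top z((s-t)/b),$$
$$S(t,\theta)=\sum_i\mathbf k_i(t)\big[\alpha-1\{X_i\le\ell_{t,\theta}(t_i)\}\big].$$
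The **Bahadur remainder** is
$$R(t)=(R_1(t),R_2(t))^\top=f(t)\mu\hat\theta(t)-S(t,0)/N.$$
Suprema of these random functions are over $t\in[b,1-b]$.

### Conditions

Let $F_0(t,x,\Upsilon_i)=P(G(t,\Upsilon_{i+1})\le x\mid\Upsilon_i)$. Let $F_k$ be its $k$th derivative in $x$; whenever we use $F_k$, we assume that $F_{k-1}$ is its integral. Let $\Upsilon_j^*$ be $\Upsilon_j$ with $\varepsilon_0$ replaced by an independent copy. For a function $Y_i$ of $\Upsilon_i$ put $Y_i^{[m]}=E(Y_i\mid\varepsilon_{i-m+1},\dots,\varepsilon_i)$, with $Y_i^{[0]}=EY_i$ and $Y_i^{[\infty]}=Y_i$.

* **(S)** $Q\in C^2[0,1]$, $f(t,x)$ is Lipschitz, $\inf_t f(t)>0$, and $F_1\le C_0$.
* **$\mathrm{PD}_k(a)$** For all $m\ge0$,
$$\sum_{j\ge m}\sup_{t,x}\|F_k(t,x,\Upsilon_j)-F_k(t,x,\Upsilon_j^*)\|_2\le C(m+1)^{-a}.$$
* **$(\mathrm V_a)$** $\inf_t\sigma(t)>0$; $\|G(t,\Upsilon_0)-G(s,\Upsilon_0)\|_q\le C|t-s|$ for some $q>0$; and, for some $a'>a$,
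$$\sup_{t\in[0,1]}E|\xi_0(t)-\xi_0(t)^{[m]}|^2\le Cm^{-a'}.\tag{1}$$

For example, take $G(t,\Upsilon_i)=\sum_jc_j(t)\varepsilon_{i-j}$ with $\inf_t|c_0(t)|>0$ and $\sup_t|c_j(t)|=O(j^{-1-a})$, $a>0$. Suppose the innovations are centered, have finite variance, and have a density with three bounded derivatives. Then $\mathrm{PD}_k(a)$ holds for $k\le2$ by [1, Proposition 2]. Resampling the remote innovations and integrating first over $\varepsilon_0$ gives (1) with $a'=a+1/2$.

### What was known

Zhou and Wu [1, Theorem 1] proved $R_1(t)=o_P(N^{-1/2})$ at a fixed $t$, and a central limit theorem. Their uniform version [1, Theorem 3] assumes (S), $\mathrm{PD}_k(0)$ for $k\le3$, $b\to0$ and $nb^2\to\infty$. It states that
$$\sup_t|R(t)|=O_P\Big(\lambda\sqrt{\pi_n/N}+\pi_n^2+b\pi_n\Big),\qquad \pi_n=\frac{\lambda}{\sqrt N}+\frac{\sqrt n}{N}+b^2.\tag{2}$$

Zhou [2, Theorem 1] gave the Gumbel law (6) below for geometrically decaying dependence, with $\sqrt n\,b/\log^5n\to\infty$ and $nb^7\log n\to0$. Extensions to regression quantiles are in [3, 4]. For smooth estimators, [5, 6] give sufficient conditions for confidence bands under polynomial decay.

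For state-domain smoothing of stationary mixing or i.i.d. data, upper bounds of order $(\log n/nb)^{3/4}$ are due to Kong, Linton and Xia [7] and Guerre and Sabbah [8]. Exact laws for ordinary sample quantiles go back to Kiefer [9]; see [10, 11] for dependent data. I know of no exact law for the uniform remainder of a local linear quantile estimator, even for independent data, and of no necessary bandwidth condition in the present model.

## 2. New results

Throughout, $p=2+2a$.

**Theorem 1 (general bound).** Let $a\ge0$. Assume (S), $\mathrm{PD}_0(a)$ and
$$r_n:=\sqrt{\lambda/N}+n^{1/p}/N+b^2\to0.$$
Then $\sup_t|\hat\theta(t)|=O_P(r_n)$. If $\mathrm{PD}_1(a)$ and $\mathrm{PD}_2(a)$ also hold, then
$$\sup_t|R(t)|=O_P\big(\sqrt{r_n\lambda/N}+r_n^2+br_n\big).$$

The case $a=0$ already improves (2) and drops the condition on $F_3$.

For the main result put $\Xi=\mu^{-1}\nu^{1/2}$. For a unit vector $e\in\mathbb R^2$ define
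$$q_e(x)=\int(e^\top\mathbf k(u))^2\,|z(u)^\top\Xi x|\,du,\qquad \kappa(e)=\max_{|x|=1}q_e(x).$$

**Theorem 2 (exact law).** Let $a>0$ and $K(\pm1)=0$. Assume (S), $(\mathrm V_a)$ and $\mathrm{PD}_0(a)$. If $a\le2$, assume also $\mathrm{PD}_1(a)$. Suppose that $nb^5=o(\log n)$ and
$$(nb\log^3n)^{1+a}/n\to\infty.\tag{3}$$
Then, for every unit vector $e$,
$$\Big(\frac NL\Big)^{3/4}\sup_t|e^\top R(t)|\ \xrightarrow{P}\ 2^{5/4}3^{-3/4}\Big(\kappa(e)\max_{[0,1]}\sigma\Big)^{1/2}.\tag{4}$$
The same holds for $\sup_t|R(t)|$, with $\max_e\kappa(e)$ in place of $\kappa(e)$. If $K$ is nonincreasing on $[0,1]$, then for the first coordinate $R_1$ we have $\kappa=\phi^{3/2}$.

**Theorem 3 (simultaneous limit law).** Let $a>0$ and $K(\pm1)=0$. Assume (S), $(\mathrm V_a)$, $\mathrm{PD}_0(a)$, and that $Q''$ is Lipschitz. Assume either that $nb^5=O(\log n)$, or that $nb^7\log n\to0$ and $\mathrm{PD}_1(0)$ holds. Suppose that
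$$(nb\log n)^{1+a}/n\to\infty.\tag{5}$$
Put $v_n=\sqrt{2L}+(2L)^{-1/2}\log\big[(\int K'^2/\phi)^{1/2}/(2\pi)\big]$. Then, for all $y\in\mathbb R$,
$$P\Big(\sup_t\frac{\sqrt Nf(t)}{\sqrt\phi\,\sigma(t)}\Big|\hat Q(t)-Q(t)-\tfrac12\mu_2b^2Q''(t)\Big|\le v_n+\frac y{\sqrt{2L}}\Big)\to e^{-2e^{-y}}.\tag{6}$$

**Theorem 4 (sharpness).** Let $a>0$, $K(0)>0$ and $n^c\le N\le n^{1-c}$ for some $c>0$. In each case below there is a stationary process that satisfies (S), $(\mathrm V_a)$ and every $\mathrm{PD}_k(a)$, and has the stated property.

1. If (3) fails, $\sup_t|R_1(t)|$ is not $O_P((L/N)^{3/4})$. So (4) fails.
2. If (5) fails, $\sup_t|\hat Q(t)-Q(t)|$ is not $O_P(\sqrt{L/N})$. So (6) fails.
3. If $\sqrt{N\lambda}\le n^{1/p}=o(N)$, then $\sup_t|\hat Q(t)-Q(t)|$ is not $o_P(n^{1/p}/N)$.

At the usual bandwidth $b\asymp n^{-1/5}$, bound (2) gives $O_P(n^{-1/2})$. Theorem 2 gives the exact order $n^{-3/5}(\log n)^{3/4}$. At this bandwidth both (4) and (6) hold over the whole class if and only if $a\ge1/4$. When all the dependence coefficients decay geometrically, bandwidths as small as $n^{-1+c}$ are allowed.

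Condition (1) does not appear in [1, 2]. Section 8 shows that (6) is false without some condition of this kind.

## 3. Maximal inequalities

The positive constants $C,c$ may change from line to line, and "whp" means with probability tending to one. We write $Z\preceq x$ if for every $A$ there is $C_A$ such that $P(|Z|>C_Ax)\le n^{-A}$ for large $n$. All such bounds below are uniform in their parameters, so they survive maxima over polynomially many choices.

We use three standard inequalities. Consider martingale differences $\eta_i$ with partial sums $M_k$ and total conditional variance $V$.

* *Freedman* [12]. If $|\eta_i|\le\beta$, then $P(\max_kM_k\ge x,\,V\le v)\le\exp\{-x^2/(2v+2\beta x)\}$.
* *Rosenthal* [13]. For $s\ge2$, $E\max_k|M_k|^s\le C_s(EV^{s/2}+\sum E|\eta_i|^s)$.
* *Bennett.* If the $\eta_i$ are independent and $|\eta_i|\le\beta$, then $P(|\sum\eta_i|\ge s\beta)\le2(eV/(s\beta^2))^s$.

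Let $s_j=jb$ for $1\le j\le1/b$, and define the *blocks* $I_j=\{1\le i\le n:|t_i-s_j|\le2b\}$. Then $|I_j|\le5N$ and $\sum_j|I_j|\le5n$. Let $j(t)$ index the point $s_j$ nearest to $t$. For an array $Y$ and an integer interval $I$ put
$$\langle Y\rangle_I=\max_{\text{intervals }I'\subset I}\Big|\sum_{i\in I'}Y_i\Big|,\qquad\langle Y\rangle=\max_j\langle Y\rangle_{I_j}.$$
In the last expression the array may depend on $j$.

Two elementary facts are used repeatedly.

* By summation by parts, a weighted sum over $I_j$ is at most $\langle Y\rangle_{I_j}$ times the total variation of the weights, extended by zero.
* If $|t-s_j|\le b$, then $\ell_{t,\theta}=\ell_{s_j,\theta'}$ for some $|\theta'|\le C(|\theta|+b^2)$.

Call $\Theta$ a *tail bound* for centered variables $Y_i=g_i(\Upsilon_i)$ if $\sum_{k\ge m}\sup_i\|Y_i-Y_{i,k}\|_2\le\Theta(m)$. Here $Y_{i,k}$ is $Y_i$ with $\varepsilon_{i-k}$ resampled. The next lemma uses the $m$-dependent approximation method of [14].

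**Lemma 1.** Let $Y$ have tail bound $\Theta$, and let $|I|\le5N$.

(a) For $0\le m\le m'\le\infty$, we have $\|\langle Y^{[m']}-Y^{[m]}\rangle_I\|_2\le4\sqrt{|I|}\,\Theta(m)$. Hence $\|\langle Y-Y^{[m]}\rangle\|_2\le C\sqrt n\,\Theta(m)$.

(b) If $|Y_i|\le\beta$ and $m\le m'<\infty$, then
$$\langle Y^{[m']}\rangle_I\preceq\beta\sqrt{Nm'\lambda},\qquad\langle Y^{[m']}-Y^{[m]}\rangle_I\preceq\sqrt{N\lambda}\,\Theta(m)+\beta m'\lambda.$$

(c) Let $|Y_i|\le C$ and $\Theta(m)=C(m+1)^{-a}$ with $a>0$. If $y\ge\sqrt{N\lambda}(m+1)^{-a}$ and $y\ge(m+1)n^c$, then $\langle Y^{[\lceil y\rceil]}-Y^{[m]}\rangle_I\preceq y$.

*Proof.* (a) For fixed $k$, the variables
$$Y_i^{[k+1]}-Y_i^{[k]}=E(Y_i-Y_{i,k}\mid\varepsilon_{i-k},\dots,\varepsilon_i)$$
are reverse martingale differences in $i$. Apply Doob's inequality and sum over $k$. For the second claim, sum the squares over the blocks.

(b) Cut a subinterval of $I$ into pieces of length $m'$. The sums over the odd pieces are independent, and so are the sums over the even pieces. Hoeffding's inequality gives the first bound. In the second case the piece sums are bounded by $2\beta m'$, and by (a) their total variance is at most $CN\Theta(m)^2$. Freedman's inequality gives the bound. Finally take the maximum over the at most $n^2$ subintervals.

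(c) Let $m_*=\lfloor y/\lambda\rfloor$. By (b), $\langle Y^{[m_*]}-Y^{[m]}\rangle_I\preceq y$. For $Y^{[\lceil y\rceil]}-Y^{[m_*]}$ use pieces of length $\lceil y\rceil$. Their sums are bounded by $Cy$. Their total variance is at most
$$CNm_*^{-2a}\le Cy^2((m+1)/m_*)^{2a}\le y^2n^{-c}.$$
Apply Bennett's inequality with a large constant $s$. ∎

Put $x_n=\sqrt{N\lambda}+n^{1/p}$. Let $M=\lceil x_n\rceil$ if $a>0$, and $M=0$ if $a=0$. For bounded arrays with tail bound $C(m+1)^{-a}$, Lemma 1 gives, uniformly in the array,
$$\langle Y^{[M]}\rangle\preceq x_n,\qquad\sqrt n\,(M+1)^{-a}\le x_n,\qquad\langle Y\rangle=O_P(x_n).\tag{7}$$

As in [1, 10], we split indicators into a martingale part and a smooth part. Let
$$H_i(x)=F_0(t_i,x,\Upsilon_{i-1}),\qquad\bar H_i=H_i-EH_i,\qquad d_i(x)=1\{X_i\le x\}-H_i(x).$$
For a function $\ell$, write $d_i(\ell)=d_i(\ell(t_i))$, and similarly for $H_i$ and $\bar H_i$.

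**Lemma 2.** Let $\mathcal L$ consist of $Q$ and all affine functions with coefficients in $[-n^2,n^2]$. Whp, for all intervals $I$ and all $\ell,\ell'\in\mathcal L$,
$$\langle d(\ell)-d(\ell')\rangle_I\le C\Big(\lambda|I|\max_{i\in I}|\ell(t_i)-\ell'(t_i)|\Big)^{1/2}+C\lambda.$$

*Proof.* The summands are martingale differences bounded by 1, with conditional variances at most $C_0|\ell(t_i)-\ell'(t_i)|$. Freedman's inequality and a union bound prove the claim for $Q$ and the lines with coefficients in $n^{-2}\mathbb Z$.

Any other line lies between two such lines $\ell^-\le\ell^+$ at distance at most $2n^{-2}$ on $[0,1]$. By monotonicity, $d_i(\ell^-)-Cn^{-2}\le d_i(\ell)\le d_i(\ell^+)+Cn^{-2}$. The claim follows. ∎

For $b^2\le r\le1$ and $i\in I_j$ define
$$Y_i(\theta)=\bar H_i(\ell_{s_j,\theta})-\bar H_i(Q),\qquad\Omega(r)=\sup_{\theta\in[-r,r]^2}\langle Y(\theta)\rangle.$$

**Lemma 3.** Assume (S) and $\mathrm{PD}_0(a)$.

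(a) Under $\mathrm{PD}_1(a)$ and $\mathrm{PD}_2(a)$, we have $\Omega(r)=O_P(rx_n)$.

(b) Let $a>0$, $n\le N^{1+a+o(1)}$ and $r\le N^{-1/2+o(1)}$. Then $\Omega(r)=O_P(N^{1/2-c})$. If moreover $a>2$ or $\mathrm{PD}_1(a)$ holds, then $\Omega(r)=O_P(N^{1/4-c})$.

(c) If $\mathrm{PD}_1(0)$ holds, $N\ge\sqrt n$ and $r=O(n^{-2/7})$, then $\Omega(r)=O_P(N^{1/2-c})$.

*Proof.* The variable $Y_i(\theta)$ is bounded by $Cr$ and is $C$-Lipschitz in $\theta$. The array has tail bound $C(m+1)^{-a}$. Under $\mathrm{PD}_1(a)$ it also has tail bound $Cr(m+1)^{-a}$, by integrating $F_1$.

(a) Apply (7) to $Y(\theta)/r$ on a grid of mesh $r/n$. This gives $\sup_\theta\langle Y(\theta)^{[M]}\rangle\preceq rx_n$. For $\tilde Y=Y-Y^{[M]}$ write
$$\tilde Y(\theta)=\tilde Y(0)+\int_0^{\theta_1}\partial_1\tilde Y(v,0)\,dv+\int_0^{\theta_2}\partial_2\tilde Y(0,v)\,dv+\int_0^{\theta_1}\!\!\int_0^{\theta_2}\partial_1\partial_2\tilde Y.$$
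Each integrand is a bounded deterministic multiple of a variable $F_k-F_k^{[M]}$ with $k\in\{1,2\}$. Minkowski's inequality and Lemma 1(a) give
$$\|\sup_\theta\langle\tilde Y(\theta)\rangle\|_2\le Cr\sqrt n(M+1)^{-a}\le Crx_n.$$

(b) Take a grid of mesh $r/J$, which has $O(J^2)$ points. Split $Y$ as $Y^{[m_0]}+(Y^{[m_1]}-Y^{[m_0]})+(Y-Y^{[m_1]})$. Use Lemma 1(b) for the first two parts. For the third, use Lemma 1(a) and sum the squares over the grid. For any common tail bound $\Theta$ this gives
$$\Omega(r)=O_P\Big((r\sqrt{m_0}+\Theta(m_0))\sqrt{N\lambda}+rm_1\lambda+J\sqrt n\,\Theta(m_1)+Nr/J\Big).\tag{8}$$
Choose $m_0=\lceil N^{1/4}\rceil$ and $m_1=\lceil N^{3/4-\delta}\rceil$ with $\delta$ small. The terms $r\sqrt{m_0N\lambda}$ and $rm_1\lambda$ are then $O(N^{1/4-c})$.

With $\Theta(m)=Cm^{-a}$ and $J=N^{a/8}$, the other terms are at most $N^{1/2-a/8+a\delta+o(1)}$. With $\Theta(m)=Crm^{-a}$ and $J=N^{1/4+a/8}$, they are at most $N^{1/4-a/8+a\delta+o(1)}$. This proves all the claims in (b).

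(c) In (8) take $\Theta=Cr$, $m_0=m_1=1$ and $J=N^{1/2}n^{-1/4}$. The result is $O_P(rN^{1/2}n^{1/4})=O_P(N^{1/2}n^{-1/28})$. ∎

## 4. Proof of Theorem 1

Let $r=\Lambda r_n$ with a constant $\Lambda\ge1$. By (S) and Riemann summation, uniformly in $t$ and $|\theta|\le r$,
$$ES(t,0)=O(Nb^2),\qquad ES(t,\theta)-ES(t,0)=-Nf(t)\mu\theta+O(Nr(r+b)+r).\tag{9}$$

Fix $\delta>0$. On $I_j$, every line $\ell_{s_j,\theta'}$ with $|\theta'|\le Cr$ lies between two lines at distance $O(\delta r)$, taken from a fixed family of $O(\delta^{-2})$ lines. For each member of this family, Freedman's inequality and (7) give $\langle d+\bar H\rangle=O_P(x_n)$. By monotonicity,
$$\sup_t\sup_{|\theta|\le r}|S(t,\theta)-ES(t,\theta)|\le C\delta Nr+O_P(x_n).$$
The $O_P$ bound depends on $\delta$ but not on $\Lambda$.

Choose $\delta$ small and then $\Lambda$ large. By (9), with probability as close to one as we wish, $\theta^\top S(t,\theta)<0$ for all $t$ and all $|\theta|=r$. Now $-S(t,\theta)$ is a subgradient of the convex objective, written as a function of $\theta$. So every minimizer satisfies $|\hat\theta(t)|\le r$. This proves the first claim.

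Since $X_i$ has a conditional density, almost surely no three of the points $(t_i,X_i)$ are collinear. The subgradient condition therefore gives $|S(t,\hat\theta(t))|\le C$. Put
$$W(t,\theta)=\sum_i\mathbf k_i(t)[d_i(\ell_{t,\theta})-d_i(\ell_{t,0})].$$
On the event $\sup_t|\hat\theta(t)|\le r$, expanding $S(t,\hat\theta(t))-S(t,0)$ with (9) gives
$$NR(t)=-W(t,\hat\theta(t))+O\big(1+Nr(r+b)+\Omega(Cr)\big).\tag{10}$$
Lemma 2 bounds $W$ by $C\sqrt{Nr\lambda}+C\lambda$. Lemma 3(a) gives $\Omega(Cr)=O_P(Nr^2)$. Since $\lambda\le Nr^2$, the second claim follows. ∎

For later use put $\xi_i=\xi_i(t_i\wedge1)$. For $i\le n$ this equals $-d_i(Q)-\bar H_i(Q)$. By Lemma 2, whp and uniformly in $t$,
$$S(t,0)=\sum_i\mathbf k_i(t)\xi_i+ES(t,0)+O\big(\sqrt{Nr\lambda}+\lambda+\Omega(Cr)\big).\tag{11}$$

## 5. Martingale approximation

In Sections 5–7 we assume $a>0$, (S), $\mathrm{PD}_0(a)$ and $(\mathrm V_a)$. We also assume $b\le n^{-1/7}$ and $n\le N^{1+a+o(1)}$, which hold eventually in both Theorems 2 and 3. In particular $L\asymp\lambda\asymp\log N$.

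Fix $\omega$ with $0<\omega<\min(q,1)/28$ and $a'(1-4\omega)>a$. Put
$$m=\lceil N^\omega\rceil,\quad m'=\lceil N^{1-4\omega}\rceil,\quad y_0=\sqrt Nm^{-a/2},\quad h_i=\bar H_i(Q)^{[m]}-\bar H_i(Q)^{[m']}.$$
Partition $\{1,\dots,n\}$ into consecutive *cells* $\mathcal C$ of length $m'$; the last may be shorter. Let
$$\Delta(\mathcal C)=\langle h\rangle_{\mathcal C},\qquad\Delta_j=\max\{\Delta(\mathcal C):\mathcal C\cap I_j\ne\emptyset\}.$$
Note that $\Delta(\mathcal C)$ depends only on the $\varepsilon_k$ with $\min\mathcal C-m'<k\le\max\mathcal C$.

**Lemma 4.** There are martingale differences $D_i$, with $|D_i|\le2m$ and $D_i$ a function of $\varepsilon_{i-m+1},\dots,\varepsilon_i$, such that the following hold.

(a) The function $\sigma$ is continuous, and $|\sigma(t)-\sigma(s)|\le n^{-c}$ for $|t-s|\le4b$. With $V_i=E(D_i^2\mid\Upsilon_{i-1})$,
$$\langle(V_i-\sigma^2(t_i))_i\rangle\preceq Nn^{-c},\qquad\langle D\rangle\preceq\sqrt{N\lambda}.$$

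(b) Whp, $\langle\xi-D\rangle_{I_j}\le C\Delta_j+\sqrt Nn^{-c}$ for all $j$.

(c) We have $\sum_{\mathcal C}P(\Delta(\mathcal C)>y_0)\le Cm^{-a}/b$. Also,
$$\sum_{\mathcal C}P(\Delta(\mathcal C)>y)\le Cny^{-p}\qquad\text{for }\sqrt N\le y\le\sqrt N\lambda^2.$$

*Proof.* Write $d_i,\bar H_i$ for $d_i(Q),\bar H_i(Q)$, and let $\mathcal P_i=E(\cdot\mid\Upsilon_i)-E(\cdot\mid\Upsilon_{i-1})$. We use Gordin's construction $D_i=\sum_{k=0}^{m-1}\mathcal P_i\xi_{i+k}^{[m]}$. Then $D_i-\xi_i^{[m]}$ is the increment of $\sum_{k=1}^{m-1}E(\xi_{i+k}^{[m]}\mid\Upsilon_i)$, so $\langle\xi^{[m]}-D\rangle\le2m$.

Conditional expectations given sets of independent coordinates commute. Hence, for $k\ge1$,
$$d_i-d_i^{[k]}=-\mathcal P_i(\xi_i-\xi_i^{[k]}),\qquad E|d_i-d_i^{[k]}|^2\le Ck^{-a'}.\tag{12}$$

(a) Apply the same construction to the stationary sequence $\xi_i(t)$ to obtain $D_i(t)$. Then $\|D_i(t)\|_2$ is the long-run standard deviation of $\xi_i(t)^{[m]}$. By (12) and the proof of Lemma 1(a), applied to this stationary sequence,
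$$\big|\|D_i(t)\|_2-\sigma(t)\big|\le C(m^{-a'/2}+m^{-a}).$$

Splitting according to whether $|G(t,\Upsilon_0)-G(s,\Upsilon_0)|$ exceeds $|t-s|^{1/2}$ gives
$$\|\xi_0(t)-\xi_0(s)\|_2\le C|t-s|^{\min(q,1)/4}.$$
So $\sigma$ is a uniform limit of continuous functions. Moreover, for $|t_i-t|\le5b$,
$$\|D_i-D_i(t)\|_2\le Cmb^{\min(q,1)/4}\le n^{-c}.$$
Thus $\|D_i\|_2=\sigma(t)+O(n^{-c})$ for all such $t$. This gives the claim about $\sigma$, and also $EV_i=\sigma^2(t_i)+O(n^{-c})$.

Lemma 1(b) gives $\langle V-EV\rangle\preceq m^2\sqrt{Nm\lambda}\le N^{3/4}$. Freedman's inequality then gives the bound on $\langle D\rangle$.

(c) By Lemma 1(a), $E\Delta(\mathcal C)^2\le C|\mathcal C|m^{-2a}$. This gives the first bound.

For the second, apply Lemma 1(c) at a small constant multiple $y'$ of $y$. It gives
$$P\big(\langle\bar H^{[\lceil y'\rceil]}-\bar H^{[m]}\rangle_{\mathcal C}>y/2\big)\le n^{-p-1}.$$
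By Lemma 1(a) and Chebyshev's inequality,
$$P\big(\langle\bar H^{[m']}-\bar H^{[\lceil y'\rceil]}\rangle_{\mathcal C}>y/2\big)\le C|\mathcal C|y^{-p}.$$
Sum over the cells.

(b) We have
$$\xi-D=(\xi^{[m]}-D)-(\bar H-\bar H^{[m']})-(d-d^{[m]})+h.$$
The first term was bounded above. By Lemma 1(a), $\langle\bar H-\bar H^{[m']}\rangle=O_P(\sqrt n\,m'^{-a})=O_P(\sqrt Nn^{-c})$.

The martingale difference $d_i-d_i^{[m]}$ has conditional variance at most $2v_i'+2v_i''$, where $v_i'$ and $v_i''$ are the conditional variances of $d_i-d_i^{[m']}$ and $d_i^{[m']}-d_i^{[m]}$. By (12),
$$E\sum_{i\le n}v_i'\le Cnm'^{-a'}\le Nn^{-c}.$$
Each $v_i''$ is a bounded function of the last $m'$ innovations. So Lemma 1(b) gives
$$\sum_{i\in I_j}v_i''\preceq Nm^{-a'}+\sqrt{Nm'\lambda}\le Nn^{-c}.$$
By Freedman's inequality, $\langle d-d^{[m]}\rangle\le\sqrt Nn^{-c}$ whp.

It remains to treat $h$. Call a cell *bad* if $\Delta(\mathcal C)>y_0$. Summing over the cells that meet a given block, we have $\sum E\Delta(\mathcal C)^2\le Cy_0^2m^{-a}$. Cells of the same parity are independent, so $s$ of them are bad with probability at most $(Cm^{-a})^s$. Hence, whp, every block meets at most $C$ bad cells. These contribute at most $C\Delta_j$.

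The variables $1\{\mathcal C\text{ not bad}\}\sum_{i\in\mathcal C}h_i$ are bounded by $y_0$. Within a block their variances sum to $O(y_0^2)$. Their absolute means sum to at most $\sum E\Delta(\mathcal C)^2/y_0=O(y_0)$. By Freedman's inequality for each parity, their consecutive sums are $\preceq y_0\lambda$. The two incomplete cells at the ends of a subinterval add at most $2\Delta_j$. ∎

**Lemma 5.** Let $\eta_1,\dots,\eta_n$ be martingale differences for $(\Upsilon_i)$ with $|\eta_i|\le n^{-c_1}$ and $E(\eta_i^4\mid\Upsilon_{i-1})\le n^{-c_1}/N$, where $c_1>0$. On an extended probability space there are a Brownian motion $B$ and stopping times $0=T_0\le T_1\le\cdots$ such that $\eta_1+\dots+\eta_i=B(T_i)$ and, whp,
$$\big\langle\big(T_i-T_{i-1}-E(\eta_i^2\mid\Upsilon_{i-1})\big)_i\big\rangle\le n^{-c}.$$

*Proof.* The martingale Skorokhod embedding [13, Theorem A.1] provides $B$ and $T_i$. In its filtration, $\tau_i=T_i-T_{i-1}$ has the same conditional mean as $\eta_i^2$. The conditional $s$th moment of $\tau_i$ is at most $C_sE(|\eta_i|^{2s}\mid\eta_1,\dots,\eta_{i-1})$.

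Thus $\tau_i-\eta_i^2$ and $\eta_i^2-E(\eta_i^2\mid\Upsilon_{i-1})$ are martingale differences, each in its own filtration. Both have conditional variances at most $Cn^{-c_1}/N$ and $s$th absolute moments at most $C_sn^{-2c_1s}$. By Rosenthal's inequality, each satisfies $E\langle\cdot\rangle_{I_j}^s\le C_s(n^{-c_1s/2}+n^{1-2c_1s})$. Take $s$ large and use a union bound. ∎

## 6. Proof of Theorem 2

Put $\gamma=\sqrt{2L/N}$ and $\bar y=N^2\gamma^3=\sqrt N(2L)^{3/2}$. The bandwidth assumptions say that
$$b^2=o(\gamma),\qquad n\bar y^{-p}\to0.$$
In particular $r_n=O(\gamma\lambda)$.

Together the two assumptions force $a\ge1/4$. Hence $bn^{1/p}\le bn^{2/5}=N^{1/4}(nb^5)^{3/20}=o(\sqrt{\bar y})$, and so $Nr_n(r_n+b)=o(\sqrt{\bar y})$. By (10) and Lemma 3(b), uniformly in $t$,
$$NR(t)=-W(t,\hat\theta(t))+o_P(\sqrt{\bar y}).\tag{13}$$

**Step 1: blocks where the martingale approximation is poor.** Call $j$ *exceptional* if $\Delta_j>\sqrt N$. We show that, for every constant $C_1$,
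$$\max_{j\text{ exceptional}}\ \sup_{|\theta|\le C_1(\gamma+\Delta_j/N)}\langle d(\ell_{s_j,\theta})-d(\ell_{s_j,0})\rangle_{I_j}=o_P(\sqrt{\bar y}).\tag{14}$$

For an interval $I\subset I_j$, let $\mathcal W(I,r)$ be the maximum of $\langle d(\ell_{s_j,\theta})-d(\ell_{s_j,0})\rangle_I$ over the dyadic grid in $[-r,r]^2$ whose mesh lies in $[1/N,2/N)$.

Condition on the past before $I$. If $|\theta-\theta'|\ge1/N$, Rosenthal's inequality bounds the conditional $L^s$ norm of $\langle d(\ell_{s_j,\theta})-d(\ell_{s_j,\theta'})\rangle_I$ by $C_s\sqrt{N|\theta-\theta'|}$. The $k$th dyadic level has $O(4^k)$ links of length $O(r2^{-k})$. So for $s>4$, chaining gives
$$E\big(\mathcal W(I,r)^s\mid\Upsilon_{\min I-1}\big)^{1/s}\le C_s\sum_k4^{k/s}\sqrt{Nr2^{-k}}\le C_s\sqrt{Nr}.\tag{15}$$

By Lemma 4(c), $\max_j\Delta_j\le\bar y$ whp. Consider the levels $y=2^k\sqrt N\le\bar y$, $k\ge0$, and put $r_y=C_1(\gamma+2y/N)$. Since $y/\bar y\ge(2L)^{-3/2}$,
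$$Nr_y/\bar y=C_1\big(1/(2L)+2y/\bar y\big)\le C(y/\bar y)^{2/3}.$$
If $j$ is exceptional and $\Delta_j\le\bar y$, then $y<\Delta(\mathcal C)=\Delta_j\le2y$ for some level $y$ and some cell $\mathcal C$ meeting $I_j$.

For a fixed pair $(\mathcal C,j)$, split $I_j$ into three parts: $I^-=\{i\le\min\mathcal C-m'\}$, $I^+=\{i>\max\mathcal C\}$, and a middle part of length at most $2m'$. By Lemma 2, the middle parts and the passage to the grid contribute $o_P(\sqrt{\bar y})$ uniformly.

The event $\{\Delta(\mathcal C)>y\}$ is independent of $\mathcal W(I^-,r_y)$, and it belongs to the past before $I^+$. Each cell meets $O(1)$ blocks. Use (15) with $s=3p+3$ and Lemma 4(c). For each $\delta>0$ we obtain
$$\sum_{y,\mathcal C,j,\pm}P\big(\Delta(\mathcal C)>y,\ \mathcal W(I^\pm,r_y)>\delta\sqrt{\bar y}\big)\le C_\delta\sum_yny^{-p}(y/\bar y)^{p+1}\le C_\delta n\bar y^{-p}\to0.$$
This proves (14).

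**Step 2: reduction to martingales.** Fix $e$. For $x\in\mathbb R^2$ define
$$U(t)=\frac{\nu^{-1/2}\sum_i\mathbf k_i(t)D_i}{\sigma(t)N\gamma},\qquad\theta_t(x)=\frac{\gamma\sigma(t)}{f(t)}\Xi x,\qquad w(t,x)=-\frac{e^\top W(t,\theta_t(x))}{\sqrt{\sigma(t)\bar y}}.$$
By Lemma 4(a), $\sup_t|U(t)|\le C$ whp.

Since $K(\pm1)=0$, the function $\mathbf k$ is absolutely continuous on $\mathbb R$. So the total variation of $\mathbf k(\cdot+v)-\mathbf k$ tends to zero as $v\to0$. Let $|t-t'|\le b/\lambda$, and let $x,x'$ lie in a fixed ball. On $I_{j(t)}$, the lines $\ell_{t,\theta_t(x)}$ and $\ell_{t',\theta_{t'}(x')}$ differ by at most $C\gamma(|x-x'|+o(1))$. Summation by parts and Lemmas 2 and 4(a) therefore give, whp and uniformly,
$$|U(t)-U(t')|=o(1),\qquad|w(t,x)-w(t',x')|\le C|x-x'|^{1/2}+o(1).\tag{16}$$

By (13) and Lemma 2, $\sup_t|R(t)|=o_P(\gamma)$. Then (11) and Lemmas 3(b) and 4(b) give
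$$|\hat\theta(t)-\theta_t(U(t))|\le C\Delta_{j(t)}/N+o_P(\gamma).$$

If $j(t)$ is not exceptional, the right side is $o_P(\gamma)$. Lemma 2 then shows that $W(t,\hat\theta(t))$ and $W(t,\theta_t(U(t)))$ differ by $o_P(\sqrt{\bar y})$. If $j(t)$ is exceptional, both are $o_P(\sqrt{\bar y})$ by (14). Hence, uniformly in $t$,
$$\gamma^{-3/2}e^\top R(t)=\sqrt{\sigma(t)}\,w(t,U(t))+o_P(1).\tag{17}$$

**Step 3: a unit ball.** Fix $x\ne0$, so that $q_e(x)>0$. Let
$$\Pi_x(t)=\big(U(t),\ w(t,x)/\sqrt{q_e(x)}\big)\in\mathbb R^3.$$
Then $\sqrt{2L}\,\Pi_x(t)$ is a sum of martingale differences. Their first two coordinates are $O(m/\sqrt N)$, and their third is $O((N\gamma)^{-1/2})$. We claim that the total conditional covariance is the identity plus $o_P(1)$, uniformly in $t$.

For the first two coordinates this follows from Lemma 4(a). For the third, put $\pi_i=|H_i(\ell_{t,\theta_t(x)})-H_i(\ell_{t,0})|$, which is at most $C\gamma$ on the kernel window. The conditional variance is
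$$\frac1{N\gamma\,\sigma(t)q_e(x)}\sum_i(e^\top\mathbf k_i(t))^2\pi_i(1-\pi_i).$$
By (S), $E\pi_i=\gamma\sigma(t)|z(u_i(t))^\top\Xi x|(1+o(1))$. The function $z(u)^\top\Xi x$ changes sign at most once. So by summation by parts, replacing $\pi_i$ by $E\pi_i$ in $\sum_i(e^\top\mathbf k_i(t))^2\pi_i$ costs $O(\Omega(C\gamma))=o_P(N\gamma)$. The variance is therefore $1+o_P(1)$.

The cross terms are bounded by $CN\cdot mN^{-1/2}\cdot\gamma(N\gamma)^{-1/2}=Cm\sqrt\gamma\to0$. This proves the claim.

Let $v\in\mathbb R^3$ be a unit vector. By Freedman's inequality, the event that $v^\top\Pi_x(t)>1+\delta$ while the corresponding conditional variance is at most $1+\delta$ has probability at most $b^{1+\delta+o(1)}$. Take a union bound over a grid of $t$ with mesh $b/\lambda$ and over a finite net of $v$. With (16) this gives
$$\sup_t|\Pi_x(t)|\le1+o_P(1).\tag{18}$$

**Step 4: upper bound.** By (18), $\sup_t|U(t)|\le1+o_P(1)$. Apply (18) to each point of a finite $\delta$-net of nonzero points in the disc of radius 2. If $x$ is a net point within $\delta$ of $U(t)$, then
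$$w(t,x)^2\le\kappa(e)\,(|U(t)|+\delta)\,(1-|U(t)|^2+o_P(1)).$$
Now $\max_{0\le s\le1}s(1-s^2)=2\cdot3^{-3/2}$. Using (16) and letting $\delta\to0$,
$$\sup_t|w(t,U(t))|\le w_*+o_P(1),\qquad w_*:=2^{1/2}3^{-3/4}\sqrt{\kappa(e)}.\tag{19}$$

**Step 5: lower bound.** We use the strict convexity argument familiar from Finkelstein's law of the iterated logarithm [15]. Choose $x_*$ with $|x_*|=3^{-1/2}$ and $q_e(x_*)=\kappa(e)/\sqrt3$. Then $v_*=(x_*,\sqrt{2/3})$ is a unit vector.

Fix a nondegenerate closed interval $\mathcal I\subset(0,1)$. In it take $J\asymp1/b$ points $t^{(l)}$ spaced $3b$ apart. The variables $Z_l=\sqrt{2L}\,v_*^\top\Pi_{x_*}(t^{(l)})$ are sums of a single martingale difference sequence over disjoint windows. Its terms are $O(N^{-1/4})$. Their conditional fourth moments are $O(m^4/N^2+\gamma/(N\gamma)^2)=O(N^{-3/2})$.

By Lemma 5 and Step 3, $Z_l=B(T_l'')-B(T_l')$ for stopping times $T_l'\le T_l''\le T_{l+1}'$ with $\max_l|T_l''-T_l'-1|\to0$ in probability.

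Put $\varrho_1=T_1'$ and $\varrho_l=\max(T_l',\varrho_{l-1}+1-\delta)$. By the strong Markov property, the variables $Z_l'=B(\varrho_l+1-\delta)-B(\varrho_l)$ are i.i.d. normal with variance $1-\delta$. Whp, $\varrho_l=T_l'$ and $|T_l''-T_l'-1|\le\delta$ for every $l$.

By the reflection principle, $B$ moves by more than $3\sqrt{\delta L}$ within time $2\delta$ after $\varrho_l+1-\delta$ with probability at most $4b^{9/4}$. So $\max_l|Z_l-Z_l'|\le3\sqrt{\delta L}$ whp. Also $\max_lZ_l'/\sqrt{2L}\to\sqrt{1-\delta}$ in probability. Since $\delta$ is arbitrary,
$$\max_lv_*^\top\Pi_{x_*}(t^{(l)})\ge1-o_P(1).$$

At the maximizing point $t^*$, (18) gives
$$|\Pi_{x_*}(t^*)-v_*|^2=|\Pi_{x_*}(t^*)|^2+1-2v_*^\top\Pi_{x_*}(t^*)=o_P(1).$$
Thus $U(t^*)\to x_*$ in probability. By (16), $w(t^*,U(t^*))\to\sqrt{2q_e(x_*)/3}=w_*$.

Choose $\mathcal I$ so that $\sigma$ is arbitrarily close to its maximum on $\mathcal I$. Together with (17), (19) and $\gamma^{3/2}=2^{3/4}(L/N)^{3/4}$, this proves (4). A finite net of directions $e$ gives the statement for $|R|$.

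Finally, let $K$ be nonincreasing on $[0,1]$ and $e=(1,0)^\top$. Chebyshev's association inequality under the density $K$ gives $\nu_2\le\mu_2\phi$. By the Cauchy–Schwarz inequality, for $|x|=1$,
$$q_e(x)^2\le\phi\big(\phi^2x_1^2+\nu_2^2x_2^2/\mu_2^2\big)\le\phi^3.$$
Equality holds at $x=e$. ∎

## 7. Proof of Theorem 3

**Step 1: linearization.** By (5), $r_n\asymp\sqrt{\lambda/N}+b^2$. Passing to subsequences, we may assume that $nb^5=O(\lambda)$ or that $nb^5\ge\lambda$ and $\mathrm{PD}_1(0)$ holds. Lemma 3(b) in the first case, and Lemma 3(c) in the second, give $\Omega(Cr_n)=O_P(N^{1/2-c})$.

The first coordinate of $ES(t,0)$ is $\frac12Nb^2\mu_2f(t)Q''(t)+O(Nb^3+b^2)$, and $Nb^3=o(\sqrt{N/L})$. By (10), (11) and Lemma 2, the statistic in (6) equals $\sup_t|Z(t)|+o_P(L^{-1/2})$, where
$$Z(t)=\frac{\sum_iK(u_i(t))\xi_i}{\sigma(t)\sqrt{N\phi}}.$$
Let $Z^D(t)$ be the same expression with $D_i$ in place of $\xi_i$.

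**Step 2: the limit law for $Z^D$.** Put $\eta_i=D_i/(\sigma(t_i)\sqrt N)$. By Lemma 4(a) and Freedman's inequality,
$$\big\langle\eta-D/(\sigma(s_j)\sqrt N)\big\rangle_{I_j}\preceq n^{-c}.$$
Hence $Z^D(t)=\phi^{-1/2}\sum_iK(u_i(t))\eta_i+O_P(n^{-c})$ uniformly.

Embed $(\eta_i)$ by Lemma 5, and extend $B$ to a two-sided Brownian motion. Since $K(\pm1)=0$,
$$\sum_iK(u_i(t))\eta_i=-\int_{-1}^1K'(u)B(T_{\lfloor nt+Nu\rfloor})\,du.$$
Let $s(t)=T_{\lfloor nt\rfloor}$. Lemmas 4(a) and 5 give $T_{\lfloor nt+Nu\rfloor}=s(t)+u+O(n^{-c})$ whp, uniformly in $t$ and $|u|\le1$. The Brownian modulus of continuity on $[-2,n]$ now yields
$$\sup_t|Z^D(t)-\mathcal Y(s(t))|=O_P(n^{-c}),\qquad\mathcal Y(s)=\phi^{-1/2}\int K(v-s)\,dB(v).$$

The process $\mathcal Y$ is stationary and Gaussian. Its correlation at lag $v$ vanishes for $|v|\ge2$, and equals $1-v^2\int K'^2/(2\phi)+o(v^2)$ near zero. The classical extreme value theorem for such processes [16, Appendix A] states that, for each $\tau>0$,
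$$P\Big(\sup_{0\le s\le\tau/b}|\mathcal Y(s)|\le v_n+y/\sqrt{2L}\Big)\to\exp(-2\tau e^{-y}).$$

The points $s(t)$ run from $1+o_P(1)$ to $(1+o_P(1))/b$, with gaps $O_P(n^{-c})$. Across these gaps $\mathcal Y$ changes by $O_P(n^{-c})$. Compare with intervals of length $(1\pm\delta)/b$ and let $\delta\to0$. It follows that $\sup_t|Z^D(t)|$ has the limit law in (6).

**Step 3: from $Z^D$ to $Z$.** By (5) and Lemma 4(c), $\max_j\Delta_j=o_P(\sqrt{NL})$. Lemma 4(b) then gives
$$\sup_t|Z(t)-Z^D(t)|=o_P(\sqrt L).\tag{20}$$
It also gives $|Z-Z^D|\le n^{-c}$ whp outside the set $\mathcal B=\{t:\Delta_{j(t)}>y_0\}$. We show that $\mathcal B$ does not affect either supremum.

Take a grid of $t$ with mesh $b/\lambda$. For each cell $\mathcal C$ there are $O(\lambda)$ grid points within $4b$ of $\mathcal C/n$. For such a point $t$, delete from $Z^D(t)$ the terms whose index is within $m'$ of $\mathcal C$. Call the result $Z_{\mathcal C}(t)$.

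By the Azuma–Hoeffding inequality, the deleted part is $\preceq m\sqrt{m'\lambda/N}\le n^{-c}$. The variable $Z_{\mathcal C}(t)$ is independent of $\Delta(\mathcal C)$, since they depend on disjoint sets of innovations. By Lemma 4(a) and Freedman's inequality, for large $n$,
$$P\big(|Z_{\mathcal C}(t)|>(1-\delta)\sqrt{2L}\big)\le b^{1-2\delta}.$$

By independence and Lemma 4(c), the probability that this event and $\{\Delta(\mathcal C)>y_0\}$ both occur for some pair $(\mathcal C,t)$ is at most $C\lambda m^{-a}b^{-2\delta}$. This tends to zero for a small fixed $\delta$.

As in (16), passing from grid points to all $t$ costs $o_P(\sqrt L)$. With (20), both $|Z|$ and $|Z^D|$ are whp at most $(1-\delta/2)\sqrt{2L}$ on $\mathcal B$. On the other hand, $\sup_t|Z^D(t)|/\sqrt{2L}\to1$ in probability. So the two suprema differ by at most $n^{-c}$ whp. ∎

## 8. Counterexamples

### Proof of Theorem 4

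We use rare long runs, in the spirit of the lower bounds for slowly mixing chains in [17]. Let $\varepsilon_i=(\zeta_i,\Gamma_i)$, coded as one real variable if desired. Here $\zeta_i$ is standard normal, and $\Gamma_i$ is an independent nonnegative integer with $P(\Gamma_i\ge k)=\frac12k^{-p}$ for $k\ge1$. Put
$$\chi_i=1\{\Gamma_{i-k}\ge k\text{ for some }k\ge1\},\qquad X_i=\zeta_i+\chi_i.$$

*The conditions hold.* We have $H_i(x)=\Phi(x-\chi_i)$, so (S) holds. Resampling $\varepsilon_{i-k}$ changes $\chi_i$ with probability at most $k^{-p}$. The dependence coefficients are therefore $O(k^{-1-a})$, which gives every $\mathrm{PD}$ condition. Condition (1) holds with $a'=p-1>a$. Conditioning on all the $\Gamma_k$ shows that $\sigma>0$. Since $P(\chi_0=0)>0$, we also have $\beta_0:=\alpha-\Phi(Q-1)>0$.

*Global bounds.* Suppose that $\sqrt{N\lambda}=O(n^{1/p})$ and $n^{1/p}=o(N)$. Fix any $\Lambda\ge1$ and put $g=\lceil\Lambda n^{1/p}\rceil$. The process is stationary, so the terms $b^2$ and $Nrb$ in Sections 3 and 4 are absent. Thus, uniformly in $t$,
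$$NR(t)=-W(t,\hat\theta(t))+O_P(g^2/N),\qquad N|R(t)|=O_P(\sqrt{g\lambda}+g^2/N).\tag{21}$$

*The effect of one run.* For $n/3\le i\le2n/3$ let $E_i=\{g\le\Gamma_i\le2g\}$, so that $P(E_i)\asymp1/n$. On $E_i$ put
$$\mathbf v_i=\beta_0\sum_{k=1}^{\Gamma_i}\mathbf k(k/N)=(\beta_0K(0)\Gamma_i,\,0)^\top+o(g),\qquad\vartheta_i=(Nf\mu)^{-1}\mathbf v_i.$$

Let $\xi^\circ$ be the sequence $\xi$ with $\Gamma_i$ replaced by an independent copy. It has the stationary law and is independent of $\Gamma_i$. Whp the copy is at most $g$. In that case, on $E_i$, we have $\xi_k=\xi_k^\circ$ outside the run $i<k\le i+\Gamma_i$. Inside the run the $\xi_k$ are i.i.d. with mean $\beta_0$. Chebyshev's inequality gives $S(t_i,0)=\mathbf v_i+O_P(\sqrt N)$, conditionally on $E_i$.

Given all the $\Gamma_k$, the first coordinate $W_1(t_i,\vartheta_i)$ is a sum of independent, bounded, centered variables. Its variance is at least $c_0g$, where $c_0>0$ does not depend on $\Lambda$. By the central limit theorem, the event
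$$G_i=\Big\{|S(t_i,0)-\mathbf v_i|\le\sqrt N\lambda^{1/4},\ \ |W_1(t_i,\vartheta_i)|\ge\tfrac14\sqrt{c_0g}\Big\}$$
has $P(G_i\mid E_i)\ge1/2$ for large $n$, uniformly in $i$.

Choose a set of indices for which $\pi=\sum P(E_i)$ is at most $1/2$ and bounded away from zero. The $E_i$ are independent, so
$$P\Big(\bigcup(E_i\cap G_i)\Big)\ge\pi-\pi^2/2-\pi/2\ge\pi/4.$$

*Lower bound for the estimator.* By (21), $N\sup_t|R(t)|=o_P(g)$. On $E_i\cap G_i$ the first coordinate of $S(t_i,0)$ is at least $(\beta_0K(0)-o(1))g$. Hence, with $c$ independent of $\Lambda$,
$$\liminf_nP\Big(\sup_t|\hat Q(t)-Q|\ge c\Lambda n^{1/p}/N\Big)>0.\tag{22}$$

*Lower bound for the remainder.* Suppose in addition that $\sqrt{N\lambda^3}=O(n^{1/p})$ and $n^{1/p}=o(N^{2/3})$. On $E_i\cap G_i$, (21) gives $N\lambda|\hat\theta(t_i)-\vartheta_i|=o_P(g)$. By Lemma 2, $W(t_i,\hat\theta(t_i))=W(t_i,\vartheta_i)+o_P(\sqrt g)$. Also $g^2/N=o(\sqrt g)$. Therefore
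$$\liminf_nP\Big(\sup_t|R_1(t)|\ge c\sqrt\Lambda\,n^{1/(2p)}/N\Big)>0.\tag{23}$$

*Conclusion.* Part 3 follows from (22). For parts 1 and 2, pass to a subsequence on which the ratio in (3), respectively (5), is bounded, and on which $\log N/\log n\to\tau>0$. If $1/p>0.6\tau$, increase $a$ until $1/p=0.6\tau$. The resulting process still satisfies the conditions for the original $a$. Now (23), respectively (22), applies. Since $\Lambda$ is arbitrary, both claims follow. ∎

### Condition (1) cannot simply be omitted

Take $\alpha=1/2$ and $b=n^{-1/5}$. In the construction above, let $P(\Gamma_i\ge k)=c\,k^{-1.05}$, with $c$ so small that $P(\chi_0=1)\le1/2$. Put
$$X_i=(2\chi_i-1)\zeta_i+\zeta_{i-1}/2.$$
Then $H_i(x)=\Phi(x-\zeta_{i-1}/2)$, so every $F_k$ depends on a single innovation.

Given the $\Gamma_k$, the process is Gaussian and 1-dependent, with lag-one correlations $\pm0.4$. Hence
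$$0<\sigma^2=\tfrac14+\pi^{-1}E(2\chi_0-1)\arcsin(0.4)\le\tfrac14.$$

Whp there is a stretch of length $n'=\lfloor n^{0.95}\rfloor$ on which $\chi_i=1$. Its location is independent of $(\zeta_i)$. On this stretch the data form a Gaussian MA(1) process with $\sigma_+^2=\frac14+\pi^{-1}\arcsin(0.4)>0.38$.

Apply Theorem 3 to the stretch, with bandwidth $N/n'$. It gives
$$\frac{Nf^2}{\phi L}\sup_t|\hat Q(t)-Q|^2\ge1.5\,\sigma_+^2-o_P(1),\qquad 1.5\,\sigma_+^2>0.57.$$
But (6) would force the limit $2\sigma^2\le0.5$. So no decay condition on the $F_k$ alone implies (6). This process satisfies conditions (A1)–(A6) of [2], so a condition such as (1) must be added there as well.
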